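# Left cells, Springer fibres and Catalan numbers with multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig and Sommers showed that the constructible representations in a family of a classical Weyl group are counted by Catalan and Narayana numbers. We extend this count to every pair consisting of a nilpotent orbit and a family. We also determine the multiplicities, and prove that they are the same for left cells as for orbits of irreducible components of the Springer fibre. For special orbits this proves Hoang's conjecture in all classical types.

## 1. Introduction

Let $G$ be $SO_{2n+1}$, $Sp_{2n}$ or $SO_{2n}$ over $\mathbf C$ (types B, C, D), with Weyl group $W$. For a nilpotent $e\in\operatorname{Lie}G$, let $\mathcal B_e$ be the Springer fibre and $A_e$ the component group of the centralizer. The group $A_e$ is an elementary abelian 2-group. It permutes the set $\operatorname{Irr}\mathcal B_e$ of irreducible components, and the permutation module is the Springer module
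$$\operatorname{Spr}(e)=H^{\rm top}(\mathcal B_e)=\bigoplus_\rho E_{e,\rho}\otimes\rho .$$
Each $E_{e,\rho}$ is zero or an irreducible $W$-module.

Let $c\subset\operatorname{Irr}W$ be a family, and let $\operatorname{Cell}(c)$ be the set of left cells in the corresponding two-sided cell. The representations $[\Gamma]$, for $\Gamma\in \operatorname{Cell}(c)$, are the constructible representations attached to $c$ [L86]. They are multiplicity free. We write
$$\operatorname{Cat}_k=\tfrac1{k+1}\tbinom{2k}k,\qquad \operatorname{Nar}(k,p)=\tfrac1k\tbinom kp\tbinom k{p-1}.$$

### Known results

Suppose that $e$ is special and $E_{e,1}\in c$. Lusztig's canonical quotient is $\bar A_e=A_e/K_e$, where $K_e$ is the intersection of the kernels of the $\rho$ with $E_{e,\rho}\in c$. Lusztig [L87] attached a subgroup $H_\Gamma\subset\bar A_e$ to each $\Gamma\in\operatorname{Cell}(c)$. It is characterized by
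$$\operatorname{Hom}_W([\Gamma],\operatorname{Spr}(e))\cong \mathbf C[\bar A_e/H_\Gamma]. \tag{1}$$
For these descriptions see [LO, §1.3].

* Lusztig and Sommers [LS, Theorems 0.4 and 0.6] proved that if $|c|=\binom{2d+1}{d}$, then $c$ has $\operatorname{Cat}_{d+1}$ constructible representations, and $\operatorname{Nar}(d+1,p)$ of them have $|H_\Gamma|=2^{p-1}$. For two series of orbits they conjectured that the $H_\Gamma$ are the stabilizers of the components of $\mathcal B_e$.
* Hoang [H] classified these stabilizers for every $e$. For special $e$ he showed that their images in $\bar A_e$ are exactly the groups $H_\Gamma$. This proves the conjecture of [LS].

These results say which subgroups occur, but not how often. Hoang conjectured [H, Conjecture 1.2] that for special $e$
$$\operatorname{Irr}(\mathcal B_e)/K_e\ \cong\ \bigsqcup_{\Gamma\in\operatorname{Cell}(c)}\bar A_e/H_\Gamma\qquad\text{as $\bar A_e$-sets.} \tag{2}$$
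He verified (2) in the exceptional types and left the classical types open. Permutation characters cannot decide (2), since they give only $2^d$ equations for $\operatorname{Cat}_{d+1}$ multiplicities.

### New results

Now let $e$ and $c$ be arbitrary. For $\Gamma\in\operatorname{Cell}(c)$ and an $A_e$-orbit $\omega\subset\operatorname{Irr}\mathcal B_e$, put
$$R=\{\rho: E_{e,\rho}\in c\},\qquad R_\Gamma=\{\rho\in R:E_{e,\rho}\subset[\Gamma]\},\qquad R_\omega=\{\rho\in R:\rho\subset\mathbf C[\omega]\}.$$
Thus $\operatorname{Hom}_W([\Gamma],\operatorname{Spr}(e))=\bigoplus_{\rho\in R_\Gamma}\rho$.

**Theorem A.** *Let $e$ be any nilpotent element and $c$ any family with $R\neq\emptyset$. Then $|R|=2^d$ for some $d\ge 0$, and the following hold.*

*(a) The distinct nonempty sets $R_\Gamma$ are in bijection with the noncrossing partitions of $\{0,\dots,d\}$. A partition $\pi$ with $p$ blocks corresponds to a set $R_\pi$ of size $2^{p-1}$. Hence there are exactly $\operatorname{Cat}_{d+1}$ distinct nonzero modules $\operatorname{Hom}_W([\Gamma],\operatorname{Spr}(e))$ with $\Gamma\in\operatorname{Cell}(c)$, and $\operatorname{Nar}(d+1,p)$ of them have dimension $2^{p-1}$.*

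*(b) There is a bijection $\omega\mapsto\Gamma$ from the orbits with $R_\omega\ne\emptyset$ onto the left cells with $R_\Gamma\neq\emptyset$ such that $R_\omega=R_\Gamma$.*

*(c) The number of orbits $\omega$ with $R_\omega=R_\pi$ is given by the explicit formulas (4) and (7) below.*

When $e$ is special and $E_{e,1}\in c$, the set $R_\Gamma$ determines $[\Gamma]$ (see §6). In that case (a) reduces to the two main theorems of [LS].

**Corollary B.** *Let $e$ be any nilpotent element, let $c$ be the family of $E_{e,1}$, and put $K_e=\bigcap_{\rho\in R}\ker\rho$. There is a bijection $\omega\mapsto\Gamma$ from the $A_e$-orbits on $\operatorname{Irr}\mathcal B_e$ onto the left cells with $E_{e,1}\subset[\Gamma]$ such that*
$$\mathbf C[\omega/K_e]\cong\operatorname{Hom}_W([\Gamma],\operatorname{Spr}(e)).$$
*In particular, Hoang's conjecture (2) holds in types B, C and D.*

For special $e$, put $X=\operatorname{Irr}(\mathcal B_e)/K_e$. By Corollary B and [BFO], the asymptotic Hecke category of $c$ is equivalent to $\operatorname{Coh}^{\bar A_e}(X\times X)$. By Corollary B and [LO, Theorem 1.1], the finite-dimensional simple modules of the finite W-algebra of $e$ with a fixed regular integral central character form an $A_e$-set isomorphic to $X$.

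The proof parametrizes both orbits and left cells by standard bitableaux. Section 3 recasts the description of components by Spaltenstein [Sp] and van Leeuwen [vL] in terms of symbols. Parametrizations of the orbits by domino tableaux are due to McGovern [M] and Pietraho [P]. Section 4 uses the familiar calculus of matchings (compare [LM]). The main new step is the reflection lemma in §5, which compares the two parametrizations.

## 2. Symbols

Fix $m>n$. For a partition $\alpha$, padded with zeros to $\alpha_0\le\dots\le\alpha_{k-1}$, put $\langle\alpha\rangle_k=\{\alpha_i+2i\}$. Let $\infty$ denote a fixed integer larger than $2m+n+3$. To a bipartition $(\alpha,\beta)$ of $t\le n$ attach the pair

* $\big(\langle\alpha\rangle_{m+1},\ \langle\beta\rangle_m\cup\{\infty\}\big)$ in type B;
* $\big(\langle\alpha\rangle_{m+1},\ \{-1\}\cup(\langle\beta\rangle_m+1)\big)$ in type C;
* $\big(\langle\alpha\rangle_m,\ \langle\beta\rangle_m\big)$ in type D.

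A *symbol of rank $t$* is an ordered pair $\Lambda=(\Lambda^+,\Lambda^-)$ of this form, or such a pair with its rows interchanged. The added entry $\infty$ or $-1$ is called *frozen*. In every type the two rows have the same size, and neither contains two consecutive integers.

Symbols of rank $n$ with $\Lambda^+=\Lambda^-$ occur only in type D, and give one-element families $c=\{E_{e,\rho}\}$. For such a family Theorem A holds with $d=0$: both sets in (b) have $\dim E_{e,\rho}$ elements. We exclude these families from now on. The remaining irreducible representations $E_\Lambda$ of $W$ correspond to the symbols of rank $n$ with distinct rows, up to interchange of rows.

A *tableau of shape $\Lambda$* is a sequence of symbols $\Lambda_0,\dots,\Lambda_n=\Lambda$ in which $\Lambda_{t-1}$ arises from $\Lambda_t$ by lowering one non-frozen entry by $1$. This is the same as a standard bitableau, so there are $\dim E_\Lambda$ tableaux of shape $\Lambda$.

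Let $\Lambda^\flat$ be obtained by subtracting $i-1$ from the $i$-th smallest entry of each row. Apart from the frozen entry, this is Lusztig's usual symbol of $E_\Lambda$. If $X,Y$ are its rows without the frozen entry, and $\Delta$ denotes the product of the positive differences, then
$$\dim E_\Lambda=\frac{n!\,\Delta(X)\Delta(Y)}{\prod_{x\in X}x!\,\prod_{y\in Y}y!}. \tag{3}$$

Let $\mu(\Lambda)$ and $\nu(\Lambda)$ be the multisets of entries of $\Lambda$ and $\Lambda^\flat$. An element of multiplicity one is a *single*, and an element of multiplicity two is a *double*. We use the following two standard descriptions.

**Families and left cells** ([L82], [L86], [L03, Ch. 22]). The representations $E_\Lambda$ and $E_{\Lambda'}$ lie in the same family if and only if $\nu(\Lambda)=\nu(\Lambda')$. Let $\nu$ be the multiset of $c$.

A *matching* is a noncrossing perfect matching $\mathfrak m$ of the singles of $\nu$. A symbol $\Lambda$ with $\nu(\Lambda)=\nu$ is *compatible* with $\mathfrak m$ if every arc has one end in each row of $\Lambda^\flat$. Let $[\mathfrak m]$ be the sum of the distinct $E_\Lambda$ with $\Lambda$ compatible with $\mathfrak m$. Then the representations $[\Gamma]$, for $\Gamma\in\operatorname{Cell}(c)$, are exactly the $[\mathfrak m]$. (In types B and C, Lusztig's matchings have one unmatched point, lying under no arc. We join it to the frozen entry.)

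**The Springer correspondence** ([L84, §§11–13]; see also [C, §13.3]). Let $\lambda$ be the Jordan type of $e$ on the natural module $V$. Pad it with zeros to $\lambda_0\le\lambda_1\le\cdots$, with $2m+1$ terms in types B and C, and $2m$ terms in type D. Let $r_j$ be the multiplicity of $j$, so that $r_0>0$.

Put $\kappa=0$ in type C and $\kappa=1$ otherwise. Call $j$ *good* if $j\equiv\kappa \pmod 2$, and *bad* otherwise. Let $J$ be the set of positive good parts.

Let $Z$ be the centralizer of $e$ in the full isometry group of $V$. Write $V=\bigoplus_{j\ge1} M_j\otimes V(j)$, where $V(j)$ is the $j$-dimensional simple $\mathfrak{sl}_2$-module. Each $M_j$ carries a nondegenerate form, symmetric for good $j$ and alternating for bad $j$. We have $Z=U\rtimes\prod_j\operatorname{Isom}(M_j)$ with $U$ unipotent. So $\tilde A=Z/Z^\circ$ has an $\mathbf F_2$-basis $\tau_j$ $(j\in J)$, where $\tau_j$ is the class of a reflection of $M_j$. For $S\subset J$, let $\rho_S$ be the character of $\tilde A$ with $\rho_S(\tau_j)=-1$ exactly when $j\in S$.

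Form the numbers $u_i=(\lambda_i-\kappa)/2+i$. Group the bad parts into consecutive equal pairs $\lambda_i=\lambda_{i+1}$, and replace the corresponding $u_i,u_{i+1}$ by two copies of their mean. Adjoin the frozen entry, and call the resulting multiset $\mu(\lambda)$.

The singles of $\mu(\lambda)$ split into *intervals*, that is, maximal sets of consecutive integers. Each $j\in J$ gives an interval $I_j$ of size $r_j$. In types B and C there is one further interval $I_0$, containing the frozen entry.

The nonzero $E_{e,\rho}$ are the $E_\Lambda$ with $\mu(\Lambda)=\mu(\lambda)$. Call such a symbol *distinguished* if its singles alternate between the rows. Every $\Lambda$ with $\mu(\Lambda)=\mu(\lambda)$ arises from a distinguished symbol by changing the row of each element of $\bigcup_{j\in S}I_j$, for some $S\subset J$. Then
$$E_\Lambda=E_{e,\rho_\Lambda},\qquad\text{where }\rho_\Lambda=\rho_S|_{A_e}.$$

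## 3. Tableaux and components

### Histories and clusters

In each multiset $\mu(\Lambda)$, all multiplicities are at most two, and no element is adjacent to a double. A *step* lowers one non-frozen entry $x\ge1$ by $1$ while preserving these two properties. From the definition of $\mu(\lambda)$, the steps starting at $\mu(\lambda)$ are the following. Each ends at some $\mu(\lambda')$.

* **(H)** A single $x$ becomes a single $x-1$. Here $x=\min I_j$ with $j\in J$, and $x-2$ is not a double, which means that $r_{j-1}=0$. One part $j$ becomes $j-2$.
* **(V)** Singles $x-1,x$ become a double $x-1$. They are the two least elements of some $I_j$ with $j\in J$. Two parts $j$ become $j-1$.
* **(V′)** A double $x$ becomes singles $x-1,x$. Here $x-2$ is not a double, which means that $x$ is the least double coming from some bad part $j>0$. Two parts $j$ become $j-1$.

A *history* is a sequence $P=(\mu_0,\dots,\mu_n)$ in which $\mu_n=\mu(\lambda)$ and each $\mu_t\to\mu_{t-1}$ is a step. A tableau $T$ has the history $P(T)=(\mu(\Lambda_t))_t$.

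Attach to $P$ a graph whose vertices are the pairs $(t,x)$ with $x$ a single of $\mu_t$. We call $t$ the *time*. There are two kinds of edges.

* *Reversing edges* join vertices $(t,x)$ and $(t,x+1)$. In type B there is also a reversing edge between the two vertices $(0,2m)$ and $(0,\infty)$ at time $0$.
* *Preserving edges* join vertices $(t,y)$ and $(t-1,y)$. There is also one from $(t,x)$ to $(t-1,x-1)$ when $\mu_t\to\mu_{t-1}$ is a step (H) lowering $x$.

The connected components are called *clusters*; they play the role of van Leeuwen's clusters. A cluster is *open* if it has a vertex at time $n$, and *closed* otherwise. We regard the intervals $I_j$ as sets of vertices at time $n$. In types B and C, the cluster containing $I_0$ is called *frozen*. It contains all vertices at time $0$.

A *signing* is a function $s$ from the vertices to $\{\pm1\}$ that changes sign along reversing edges and is constant along preserving edges. Inspection of the three steps gives the following property.

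> $(*)$ Suppose that $\mu_t\to\mu_{t-1}$ lowers $x$. The vertices at positions $x-1,x$ and times $t-1,t$ lie in one cluster, and the sum of their signs is the same at both times. All other vertices at these two times are paired by preserving edges.

A tableau with history $P$ gives a signing, by recording the row of each single. Conversely, a signing determines two rows at each time. They have equal sizes at time $0$, hence at all times by $(*)$, and they form a tableau. So *tableaux with history $P$ are the same as signings*.

One signing is $s(t,x)=(-1)^{\#\{\text{singles of }\mu_t\text{ below }x\}}$, and its shape is distinguished. All others arise from it by changing the sign on an arbitrary set of clusters.

### The permutation action

Let $\mathcal F_e$ be the variety of $e$-stable isotropic flags $V_1\subset\dots\subset V_n$ with $\dim V_i=i$. Let $\Omega_P$ be the $\mathbf F_2$-vector space with basis the clusters of $P$, modulo the frozen cluster if there is one. Let $\tau_j$ act on $\Omega_P$ by adding the cluster that contains $I_j$.

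**Proposition 1** (compare [Sp, II.6], [vL]). *As $\tilde A$-sets, $\operatorname{Irr}\mathcal F_e\cong\bigsqcup_P\Omega_P$.*

*Proof.* We use induction on $n$. For $n=0$ both sides are a point.

The fibre of the map $(V_i)\mapsto V_1$ over an isotropic line $L\subset\ker e$ is $\mathcal F_{e'}$, where $e'$ is induced on $L^\perp/L$. Primes will denote objects attached to $e'$.

Put $\mathcal K_j=\ker e\cap\operatorname{im}e^{j-1}$. Its dimension is $\lambda_j^*=\sum_{k\ge j}r_k$, and $\mathcal K_j/\mathcal K_{j+1}=M_j$. The $U$-orbit of $v\in\mathcal K_j\setminus\mathcal K_{j+1}$ is $v+\mathcal K_{j+1}$. So every $Z$-orbit of lines contains a line $L=\mathbf Cw\otimes\ker(e|V(j))$ with $w\in M_j$. By Witt's theorem, the orbit is determined by $j$ and by whether $w$ is isotropic.

* If $w$ is isotropic, two parts $j$ become $j-1$. The orbit has dimension $\lambda_j^*-2$ for good $j$, and $\lambda^*_j-1$ for bad $j$.
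* If $w$ is not isotropic, then $j\ge2$ is good, and one part $j$ becomes $j-2$. The orbit has dimension $\lambda_j^*-1$.

We have
$$\dim\mathcal F_e=\tfrac12(\dim Z-n),\qquad \dim Z=\tfrac12\sum_{j\ge1}(\lambda_j^*)^2+\tfrac{(-1)^\kappa}2\sum_{j\text{ odd}}r_j .$$
Hence the preimage of the orbit has codimension $0$ in the first case, and $r_{j-1}/2$ in the second. The orbits giving codimension $0$ therefore correspond exactly to the steps from $\mu(\lambda)$. Since Springer fibres are equidimensional [Sp],
$$\operatorname{Irr}\mathcal F_e=\bigsqcup_{\text{steps}}\operatorname{Irr}\big(Z\times^{Z_L}\mathcal F_{e'}\big)=\bigsqcup_{\text{steps}}\tilde A\times^{Z_L}\operatorname{Irr}\mathcal F_{e'} .$$

The stabilizer $Z_L$ is the semidirect product of the connected group $U_L$ and the stabilizer of $\mathbf Cw$ in $\prod_k\operatorname{Isom}(M_k)$. Its image in $\tilde A\times\tilde A'$ is therefore generated by

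* the pairs $(\tau_k,\tau_k')$, for those $k\in J$ such that the step leaves some part $k$ unchanged;
* in case (H), also the pair $(\tau_j,\tau'_{j-2})$, where $\tau'_0=1$.

Let $P'$ be a history for $e'$, and let $P$ be its extension by the given step. It remains to check that $\tilde A\times^{Z_L}\Omega_{P'}\cong\Omega_P$.

In case (V′), and in case (V) with $r_j>2$, the left side is $\Omega_{P'}$ with each $\tau_k$ acting as $\tau'_k$. The clusters of $P$ and $P'$ correspond bijectively.

In case (V) with $r_j=2$, the left side is $\Omega_{P'}\oplus\mathbf F_2$, with $\tau_j$ translating the second summand. The history $P$ has one new cluster, namely $I_j$.

In case (H), the left side is $\Omega_{P'}$ if $r_j=1$, and its quotient by $\tau'_j\tau'_{j-2}$ if $r_j>1$. The element $\tau_j$ acts as $\tau'_{j-2}$. In $P$, the interval $I_j$ joins the cluster of $I'_{j-2}$, and merges it with the cluster of $I'_j$ when $r_j>1$.

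In each case we obtain $\Omega_P$. ∎

In type C we have $\tilde A=A_e$. In type B we have $\tilde A=A_e\times\{\pm1\}$, and $-1$ acts trivially. In type D, $\mathcal F_e$ consists of two copies of $\mathcal B_e$, interchanged by each $\tau_j$; here $J\ne\emptyset$ by the exclusion made in §2. So in all types the $A_e$-orbits on $\operatorname{Irr}\mathcal B_e$ correspond to the $\tilde A$-orbits on $\operatorname{Irr}\mathcal F_e$. Proposition 1 thus assigns a history $P(\omega)$ to each orbit $\omega$.

**Lemma 2.** *Let $\mu(\Lambda)=\mu(\lambda)$. Then $\rho_\Lambda\subset\mathbf C[\omega]$ if and only if some tableau of shape $\Lambda$ has history $P(\omega)$. Moreover, there is a history-preserving bijection from the tableaux of shape $\Lambda$ onto the orbits $\omega$ with $\rho_\Lambda\subset\mathbf C[\omega]$.*

*Proof.* Let $S\subset J$ be attached to $\Lambda$ as in §2, and let $P=P(\omega)$. In type B we have $\rho_S(-1)=(-1)^{\sum_{j\in S}r_j}=1$, because changing rows on these intervals preserves the row sizes. In type D the stabilizers in $\tilde A$ lie in $A_e$. So in all types, $\rho_\Lambda\subset\mathbf C[\omega]$ if and only if $\rho_S$ is trivial on the common stabilizer of the points of $\Omega_P$.

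This holds if and only if $\bigcup_{j\in S}I_j$ is the set of time-$n$ vertices of a union of non-frozen clusters. That is also the condition for a signing of shape $\Lambda$ to exist.

Suppose that the condition holds and that $P$ has $k$ closed clusters. Then there are $2^k$ signings of shape $\Lambda$, and there are $2^k$ orbits in $\Omega_P$. ∎

## 4. Tableaux and left cells

The *family history* of a tableau $T$ is $Q(T)=(\nu(\Lambda_t))_t$.

**Lemma 3.** *Let $Q=(\nu_0,\dots,\nu_n)$ be the family history of some tableau. There are a matching $\mathfrak m(Q)$ and an integer $k(Q)\ge1$ with the following property. If $\nu(\Lambda)=\nu_n$, then the number of tableaux of shape $\Lambda$ with family history $Q$ is $k(Q)$ if $\Lambda$ is compatible with $\mathfrak m(Q)$, and $0$ otherwise.*

*Proof.* We use induction on $n$, allowing the empty matching. For $n=0$ there are zero or two singles, and the claim is clear.

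Suppose that $\nu_n$ arises from $\nu_{n-1}$ by raising $x-1$ to $x$. Consider the multiplicities of $x-1$ and $x$ in $\nu_{n-1}$.

* For $(1,0)$ or $(2,1)$, a single moves to the adjacent position and stays in its row. Move the end of its arc with it.
* For $(2,0)$, two adjacent singles appear in opposite rows, in either order. Join them by a new arc.
* For $(1,1)$, two adjacent singles in opposite rows become a double. Each $\Lambda$ has two possible predecessors. If the two singles were joined by an arc, delete that arc and double $k$. Otherwise delete their two arcs and join their partners. Then exactly one predecessor is compatible with the old matching if $\Lambda$ is compatible with the new one, and neither is otherwise.

Each operation gives a noncrossing matching with the required property. ∎

Identify a matching with its word of parentheses, and hence with a Dyck path. Let $E_{\mathfrak m}\in c$ be the representation $E_\Lambda$ for which all left ends of arcs of $\mathfrak m$ lie in the same row of $\Lambda^\flat$.

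Then $E_{\mathfrak m}\subset[\mathfrak m']$ if and only if the word of $\mathfrak m$ is obtained from that of $\mathfrak m'$ by reversing some matched pairs. Reversing a pair lowers the path, so this incidence matrix is unitriangular. In particular the $[\mathfrak m]$ are linearly independent.

Let $\operatorname{mult}(\mathfrak m)$ be the number of left cells affording $[\mathfrak m]$. The left cells decompose the regular representation, so
$$\sum_{\mathfrak m}\operatorname{mult}(\mathfrak m)[\mathfrak m]=\sum_{E\in c}(\dim E)\,E .$$
Kenyon and Wilson [KW, §1] computed the inverse of exactly this incidence matrix. Their result gives
$$\operatorname{mult}(\mathfrak m)=\sum_{\mathfrak m'\ge\mathfrak m}(-1)^{|\mathfrak m'/\mathfrak m|}\operatorname{Dy}(\mathfrak m'/\mathfrak m)\,\dim E_{\mathfrak m'} . \tag{4}$$
Here $\mathfrak m'$ runs over the Dyck paths weakly above $\mathfrak m$, the skew diagram between the two paths is $\mathfrak m'/\mathfrak m$, and $\dim E_{\mathfrak m'}$ is given by (3). The number $\operatorname{Dy}$ counts cover-inclusive Dyck tilings. These are tilings by ribbons shaped like Dyck paths such that, whenever one tile has a box straight above a box of another, the horizontal extent of the upper tile is contained in that of the lower.

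**Lemma 4.** *Let $E_\Lambda\in c$. There is a bijection $T\mapsto\Gamma(T)$ from the tableaux of shape $\Lambda$ onto the left cells with $E_\Lambda\subset[\Gamma]$, with the following property: $E_{\Lambda'}\subset[\Gamma(T)]$ if and only if some tableau of shape $\Lambda'$ has family history $Q(T)$.*

*Proof.* Sum over the family histories ending at $\nu$. Lemma 3 gives
$$\sum_Qk(Q)[\mathfrak m(Q)]=\sum_{E\in c}(\dim E)\,E .$$
By linear independence, $\operatorname{mult}(\mathfrak m)=\sum_{\mathfrak m(Q)=\mathfrak m}k(Q)$. If $\Lambda$ is compatible with $\mathfrak m$, this is the number of tableaux $T$ of shape $\Lambda$ with $\mathfrak m(Q(T))=\mathfrak m$. So we can choose a bijection with $[\Gamma(T)]=[\mathfrak m(Q(T))]$. The stated property follows from Lemma 3. ∎

## 5. Heights and reflection

We now compare histories with family histories. For a symbol $\Lambda$ of any rank, put
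$$s(x)=1_{\Lambda^+}(x)-1_{\Lambda^-}(x),\qquad h(x)=\sum_{y<x}s(y).$$
We call $h$ the *height*. Let $N(x)$ be the number of elements of $\mu(\Lambda)$ below $x$, counted with multiplicity. An entry $x$ in the row of sign $\epsilon$ contributes to $\nu(\Lambda)$ the number
$$x-\tfrac12\big(N(x)+\epsilon h(x)\big). \tag{5}$$
Write $a_1<a_2<\cdots$ and $b_1<b_2<\cdots$ for the entries of $\Lambda^+$ and $\Lambda^-$.

**Lemma 5.** *If $\mu(\Lambda)=\mu(\Lambda')$, the following are equivalent:*

1. *$\nu(\Lambda)=\nu(\Lambda')$;*
2. *$s(x)h(x)=s'(x)h'(x)$ for every single $x$;*
3. *$|h|=|h'|$;*
4. *$\{a_i,b_i\}=\{a'_i,b'_i\}$ for all $i$.*

*Proof.* Conditions 2 and 3 are equivalent because $h(x+1)^2-h(x)^2=2s(x)h(x)+s(x)^2$.

We have $\min(a_i,b_i)<x$ exactly when $N(x)+|h(x)|\ge2i$, and $\max(a_i,b_i)<x$ exactly when $N(x)-|h(x)|\ge 2i$. So 3 implies 4. Clearly 4 implies 1.

Finally, suppose that 2 fails, and let $x$ be the least single at which it fails. Then $|h(y)|=|h'(y)|$ for $y\le x$. By (5), the entries below $x$ make the same contribution to $\nu(\Lambda)$ and $\nu(\Lambda')$. We may assume that $s(x)h(x)=k=-s'(x)h'(x)$ with $k>0$.

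In $\Lambda$, the entry $x$ contributes $z=x-(N(x)+k)/2$. In $\Lambda'$, it contributes $z+k$. The first entry $y>x$ of the other row of $\Lambda'$, if there is one, contributes $y-(N(x)+k)/2>z$. Later entries of either row contribute still more. So $z$ has different multiplicities in $\nu(\Lambda)$ and $\nu(\Lambda')$, and 1 fails. ∎

Now fix a tableau $T$, with signing $s(t,x)$ and heights $h(t,x)$. For a cluster $\delta$, define a function on the vertices by
$$\ell_\delta(t,x)=\sum_{y<x,\ (t,y)\in\delta}s(t,y)+\tfrac12\,s(t,x)\,1_\delta(t,x).$$

**Lemma 6.** *Each $\ell_\delta$ is constant on every cluster.*

*Proof.* A reversing edge joins two consecutive vertices at the same time with opposite signs. Both lie in $\delta$ or neither does, so $\ell_\delta$ does not change along the edge.

Along an edge from $(t,y)$ to $(t-1,y)$, the function does not change, by $(*)$. For the extra edge of a step (H), the vertices below its two ends are paired by preserving edges, so again it does not change. ∎

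**Lemma 7 (folding).** *There is a tableau $T'$ with the same history and the same family history as $T$ whose heights are $|h(t,x)|$.*

*Proof.* The function $h+s/2=\sum_\delta\ell_\delta$ is constant on clusters and takes values in $\mathbf Z+\frac12$. Let $\sigma$ be its sign, and let $T'$ be given by the signing $\sigma s$. At every vertex,
$$|h+s|-|h|=\sigma s .$$
So the heights of $T'$ are $|h|$. Lemma 5, applied at each time, gives $Q(T')=Q(T)$. ∎

**Lemma 8 (reflection).** *Let $T$ have shape $\Lambda$, and let $\nu(\Lambda')=\nu(\Lambda)$. Suppose that some tableau of shape $\Lambda'$ has history $P(T)$. Then some tableau of shape $\Lambda'$ has family history $Q(T)$.*

*Proof.* By hypothesis there are signs $\sigma_\gamma$, one for each open cluster $\gamma$, such that multiplying $s$ by these signs changes the shape from $\Lambda$ to $\Lambda'$. The signs $\sigma_\gamma$ of the closed clusters can be chosen freely. We choose them so that the heights $h'$ of the signing $s'=\sigma s$ satisfy
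$$h'=\sigma h\quad\text{at every vertex.} \tag{6}$$
Then $s'h'=sh$ at every vertex, and Lemma 5 gives the result.

Consider the contributions of the open clusters to the two heights:
$$g(t,x)=\sum_{y<x,\ (t,y)\text{ open}}s(t,y),\qquad g'(t,x)=\sum_{y<x,\ (t,y)\text{ open}}(\sigma s)(t,y).$$

*Open clusters.* On an open cluster $\gamma$ we have
$$g'-\sigma_\gamma g=\sum_{\delta\text{ open}}(\sigma_\delta-\sigma_\gamma)\,\ell_\delta ,$$
which is constant by Lemma 6. At time $n$, the functions $g$ and $g'$ are the heights of $\Lambda$ and $\Lambda'$. So the constant is $0$, by Lemma 5. Thus $g'=\sigma g$ at every open vertex.

At such a vertex, $g$ and $g'$ jump by $s$ and $\sigma s$. They jump nowhere else, and both vanish for small $x$. Hence $|g'|=|g|$ everywhere.

*Closed clusters.* On a closed cluster $\gamma$, the functions $g=\sum_{\delta\text{ open}}\ell_\delta$ and $g'=\sum_{\delta\text{ open}}\sigma_\delta\ell_\delta$ are constant. Put $\sigma_\gamma=g'/g$ if $g\neq0$ on $\gamma$, and $\sigma_\gamma=1$ otherwise. Now $g'=\sigma g$ at every vertex.

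*Proof of (6).* If $\delta$ is closed, then $\ell_\delta$ vanishes at time $n$. By Lemma 6 it vanishes on every open cluster. So the closed vertices below an open vertex contribute $0$ to both $h$ and $h'$. At an open vertex we therefore have $h=g$ and $h'=g'$, and (6) holds.

Let $(t,x)$ be a closed vertex. Let $Y$ be the set of closed vertices $(t,y)$ with $y<x$ and no open vertex between $y$ and $x$. The functions $g,g'$ take the same values on $Y$ as at $(t,x)$, and hence so does $\sigma$. The other closed vertices below $x$ contribute $0$, by the previous paragraph. So at $(t,x)$,
$$h'=g'+\sum_Y\sigma s=\sigma\Big(g+\sum_Ys\Big)=\sigma h .$$
This proves (6). ∎

## 6. Proofs of the main results

Let $\mathcal S$ be the set of symbols with $\mu(\Lambda)=\mu(\lambda)$ and $\nu(\Lambda)=\nu$. The map $\Lambda\mapsto\rho_\Lambda$ identifies $R$ with $\mathcal S$ modulo interchange of rows.

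By Lemma 5, all symbols in $\mathcal S$ have the same $|h|$. By Lemma 7, one of them has $h\ge0$. It is unique, since $h$ and $\mu$ determine a symbol. Call it $\Lambda^\circ$, and put $\rho^\circ=\rho_{\Lambda^\circ}$.

### Proof of Theorem A(b)

By Lemmas 2 and 7, every nonempty $R_\omega$ contains $\rho^\circ$. By Lemmas 4 and 7, so does every nonempty $R_\Gamma$. Lemmas 2 and 4 therefore give bijections
$$T\mapsto\omega(T),\qquad T\mapsto\Gamma(T)$$
from the tableaux of shape $\Lambda^\circ$ onto $\{\omega:R_\omega\neq\emptyset\}$ and $\{\Gamma:R_\Gamma\ne\emptyset\}$ respectively.

Suppose that $\Lambda'\in\mathcal S$ and $\rho_{\Lambda'}\in R_{\omega(T)}$. By Lemma 2, some tableau of shape $\Lambda'$ has history $P(T)$. By Lemma 8, some tableau of shape $\Lambda'$ has family history $Q(T)$. By Lemma 4, $\rho_{\Lambda'}\in R_{\Gamma(T)}$. Thus
$$R_{\omega(T)}\subset R_{\Gamma(T)}\qquad\text{for all }T.$$

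By Lemmas 2 and 4, each $\rho\in R$ lies in $R_\omega$ for exactly $\dim E_{e,\rho}$ orbits, and in $R_\Gamma$ for exactly $\dim E_{e,\rho}$ left cells. Hence
$$\sum_T|R_{\omega(T)}|=\sum_{\rho\in R}\dim E_{e,\rho}=\sum_T|R_{\Gamma(T)}| .$$
So all the inclusions are equalities. ∎

### Proof of Theorem A(a) and (c)

Let $(a_i)$ and $(b_i)$ be the rows of $\Lambda^\circ$. Since $h\ge0$, we have $a_i\le b_i$. Cut the set of indices between $i$ and $i+1$ whenever $a_{i+1}\ge b_i+2$. An index with $a_i=b_i$ forms a piece by itself. Call the other pieces *segments*, and number them $0,\dots,d$ from left to right.

By Lemma 5, every symbol in $\mathcal S$ arises from $\Lambda^\circ$ by exchanging some of the pairs $a_i,b_i$. If $i$ and $i+1$ lie in one segment, then both pairs are exchanged or neither is. Otherwise $b_i$ and $a_{i+1}$ would be successive entries of one row, although $a_{i+1}\le b_i+1$. Conversely, exchanging any set of whole segments gives a symbol in $\mathcal S$. Hence
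$$\mathcal S=\{\Lambda^\theta:\theta\in\{\pm1\}^{d+1}\},$$
where segment $k$ is exchanged when $\theta_k=-1$. In particular $|R|=2^d$.

Let $x_i=a_i-i+1$ and $y_i=b_i-i+1$ be the entries of $(\Lambda^\circ)^\flat$. At a cut we have $x_{i+1}>y_i$, and inside a segment we have $x_{i+1}\le y_i$. Different pieces therefore occupy disjoint ranges of values.

The height of $(\Lambda^\circ)^\flat$ at $z$ is $\#\{i:x_i<z\le y_i\}$. For a segment $[p,q]$, this height vanishes at $x_p$ and at $y_q+1$, and is positive in between. Read the singles of $\nu$ in increasing order, as opening or closing parentheses according to their row. We obtain a word
$$w_0w_1\cdots w_d ,$$
in which $w_k$ comes from segment $k$ and is a primitive Dyck word, meaning that its first and last letters are matched. Passing to $\Lambda^\theta$ flips every letter of each $w_k$ with $\theta_k=-1$.

Let $[\Gamma]=[\mathfrak m]$. Then $R_\Gamma\neq\emptyset$ if and only if $\Lambda^\circ$ is compatible with $\mathfrak m$. In that case let $\pi(\mathfrak m)$ be the finest partition of $\{0,\dots,d\}$ in which $k$ and $l$ lie in one block whenever an arc joins $w_k$ to $w_l$. It is noncrossing, because the arcs do not cross and each $w_k$ consists of consecutive letters.

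The symbol $\Lambda^\theta$ is compatible with $\mathfrak m$ if and only if $\theta$ is constant on the blocks of $\pi(\mathfrak m)$. So $R_\Gamma=R_{\pi(\mathfrak m)}$, where
$$R_\pi=\{\rho_{\Lambda^\theta}:\theta\text{ is constant on the blocks of }\pi\}.$$
The set $R_\pi$ determines $\pi$, and has $2^{p-1}$ elements if $\pi$ has $p$ blocks.

Every noncrossing partition $\pi$ occurs. To see this, first match the interior letters of each $w_k$ as parentheses. Then, for each block $k_1<\dots<k_r$, join the last letter of $w_{k_i}$ to the first letter of $w_{k_{i+1}}$ for $i<r$, and join the first letter of $w_{k_1}$ to the last letter of $w_{k_r}$. The result is a noncrossing matching $\mathfrak m$, compatible with $\Lambda^\circ$, with $\pi(\mathfrak m)=\pi$.

A set of size $d+1$ has $\operatorname{Cat}_{d+1}$ noncrossing partitions, of which $\operatorname{Nar}(d+1,p)$ have $p$ blocks. This proves (a). Together with (b), it gives
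$$\#\{\omega:R_\omega=R_\pi\}=\#\{\Gamma:R_\Gamma=R_\pi\}=\sum_{\mathfrak m:\ \pi(\mathfrak m)=\pi}\operatorname{mult}(\mathfrak m), \tag{7}$$
where $\mathfrak m$ runs over matchings compatible with $\Lambda^\circ$. This proves (c). ∎

### Proof of Corollary B

Here the trivial character lies in $R$. One of the two distinguished symbols has heights in $\{0,1\}$, so it is $\Lambda^\circ$, and $\rho^\circ=1$.

The entries of a segment form a union of intervals. So $\theta\mapsto\rho_{\Lambda^\theta}$ is a homomorphism, and $R$ is the character group of $A_e/K_e$. Consequently
$$\mathbf C[\omega/K_e]=\bigoplus_{\rho\in R_\omega}\rho .$$
Every $R_\omega$ contains $1$, and $R_\Gamma\ne\emptyset$ exactly when $E_{e,1}\subset[\Gamma]$. Theorem A(b) now gives the required bijection.

If $e$ is special, then (1) shows that every $R_\Gamma$ is nonempty and that $\mathbf C[\omega/K_e]\cong\mathbf C[\bar A_e/H_\Gamma]$. A transitive action of an abelian group is determined by its permutation module. So $\omega/K_e\cong\bar A_e/H_\Gamma$, and (2) follows. ∎

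### The Lusztig–Sommers case

Let $e$ be special and $E_{e,1}\in c$. Then $E_{e,1}$ is the special representation of $c$, so the singles of $(\Lambda^\circ)^\flat$ alternate between the rows. Each $w_k$ has two letters, and $|c|=\frac12\binom{2d+2}{d+1}=\binom{2d+1}d$.

The map $\mathfrak m\mapsto\pi(\mathfrak m)$ is now the standard bijection from noncrossing matchings to noncrossing partitions. So $R_\Gamma$ determines $[\Gamma]$. Since $|H_\Gamma|=2^d/|R_\Gamma|$ and $\operatorname{Nar}(d+1,p)=\operatorname{Nar}(d+1,d+2-p)$, Theorem A(a) gives Theorems 0.4 and 0.6 of [LS].

The sum in (7) now has one term. So formula (4) counts both the left cells affording a given constructible representation and the orbits of components whose stabilizer has the corresponding image in $\bar A_e$.

## 7. An example

Let $G=Sp_{12}$ and $\lambda=(4,4,2,2)$, one of the cases considered in [LS, §3]. Then $A_e=\bar A_e=\langle\tau_2,\tau_4\rangle$ and $d=2$. The special representation has usual symbol $\left(\begin{smallmatrix}0&&2&&4\\&1&&3\end{smallmatrix}\right)$. The three segments correspond to $I_0,I_2,I_4$. Formulas (3), (4) and (7) give the following table.

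| $\mathfrak m$ | $\dim E_{\mathfrak m}$ | stabilizer | number of orbits = number of left cells |
|---|---|---|---|
| `()()()` | 80 | $1$ | 25 |
| `()(())` | 30 | $\langle\tau_2\tau_4\rangle$ | 5 |
| `(())()` | 45 | $\langle\tau_2\rangle$ | 20 |
| `(()())` | 30 | $A_e$ | 25 |
| `((()))` | 5 | $\langle\tau_4\rangle$ | 5 |

The five rows are the $\operatorname{Cat}_3$ subgroups of [LS] and [H]. The last column determines the 185 components of $\mathcal B_e$ as an $A_e$-set.
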